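\documentclass[prd,onecolumn,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\psH}{\psi_{\rm H}}
\newcommand{\chH}{\chi_{\rm H}}

\begin{document}

\title{Numerical method for binary black hole initial data:\\ Convergence for arbitrary momenta and spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An iteration for black hole initial data in the Isenberg-Wilson-Mathews formulation is presented and analyzed without any smallness assumption. The five equations are solved outside excised spheres with the Dirichlet conditions of Tsokaros and Ury\=u, the momenta and spins of the holes being prescribed in place of their velocities. One sweep consists of three linear positive definite problems and a weighted geometric mean, and has no relaxation parameter. An exact identity shows that each sweep lowers a mass functional by the residual of the current iterate. On every grid with a monotone Laplacian, the iterates converge to a solution of the discrete equations from every positive superharmonic initial guess. In the continuum, subsequences converge to a solution that has the prescribed momenta and spins and is smooth outside a closed set of Hausdorff dimension less than one. The results hold for any number, sizes and separations of the holes. All of them are analytic, and no numerical experiments are reported.
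\end{abstract}

\maketitle

\section{Introduction}

The merger simulations that calibrate gravitational waveform models start from solutions of the initial value equations. Surveys over mass ratio and spin need many such solutions, so a solver that is certain to converge is of practical value. A standard choice of equations is the Isenberg-Wilson-Mathews (IWM) system \cite{IWM}, the conformally flat, maximally sliced case of the extended conformal thin sandwich system \cite{PY03}. It couples the four constraints to an elliptic equation for the lapse.

Tsokaros and Ury\=u \cite{TU} solved this system for two excised black holes with a multipatch version of the Komatsu-Eriguchi-Hachisu (KEH) iteration \cite{KEH}. They supported its convergence by numerical tests and by two linear model problems. Their method grew into the COCAL code \cite{UT12}, a recent version of which uses relaxation factors between $0.1$ and $0.4$ \cite{BTU}. Other codes apply Newton's method \cite{Newton}, whose convergence is assured only near a nondegenerate solution. A global theory is obstructed by a term of unfavorable sign, and solution branches of the extended system are known to turn back at finite amplitude \cite{PY05,Nonunique}. For the four constraints alone, existence with inner boundaries is well developed \cite{Existence}. A convergent iteration was recently given for them on compact manifolds when the transverse traceless (TT) tensor is small \cite{CG}. For the five equations with large data we know of no convergence theorem and no existence theorem.

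Here we give a different iteration for the problem of Ref.~\cite{TU}, with three properties that hold for arbitrary momenta and spins.
(1) Each sweep lowers an energy, the ADM mass up to boundary terms, by exactly the residual of the equations (Theorem~\ref{th:descent}).
(2) On a fixed monotone grid, the whole sequence converges to a solution (Theorem~\ref{th:grid}).
(3) In the continuum, subsequences converge to a solution that is smooth off a set of dimension less than one (Theorem~\ref{th:cont}). In particular such a solution always exists.

Several ingredients have precedents. Holding the conformal extrinsic curvature fixed to give the scalar equations a good sign is the idea of Ref.~\cite{XCFC}. Stationarity of the mass at fixed angular momentum is familiar from Refs.~\cite{Variational}, and momenta were prescribed in thin sandwich data in Ref.~\cite{Hannam}. Our scheme belongs to the majorization-minimization family \cite{MM}. It uses convexity in a power of the unknown and an identity of Picone type, as in Refs.~\cite{Picone}, and the fact that Newton steps for a convex map produce supersolutions \cite{OR}. The convergence proofs adapt the \L ojasiewicz argument \cite{Loj}, the blow-up method for partial regularity \cite{Gia}, and the selection of good slices in div-curl lemmas \cite{BCD}. The new observation is that the mass is concave in the squared conformal extrinsic curvature, with the densitized lapse as its derivative. This turns the stationarity principle into a descent method.

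Section~\ref{sec:method} sets up the problem and the iteration, and Sec.~\ref{sec:grid} its discretization. Section~\ref{sec:conv} contains the three theorems. Section~\ref{sec:example} specializes them to the binary of Ref.~\cite{TU}, and Sec.~\ref{sec:disc} states what remains open. The continuum theorem is proved in Appendices~\ref{app:local}--\ref{app:proof}.

\section{Method for binary black hole initial data}
\label{sec:method}

\subsection{Formulation}

Let $V$ be the complement in $\mathbb R^3$ of finitely many disjoint closed balls. Their boundary spheres are $S_k$, with unit normal $\nu$ pointing into $V$. A binary has two balls, but their number plays no role. The metric and extrinsic curvature are
\begin{equation}
ds^2=-\alpha^2dt^2+\psi^4\delta_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad K_{ij}=\psi^{-2}A_{ij},
\end{equation}
with $A$ symmetric and tracefree. All norms and derivatives are flat. Put
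\begin{equation}
\chi=\alpha\psi,\qquad N=\chi\psi^{-7},\qquad
(\LL\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\tfrac23\delta_{ij}\partial_l\beta^l .
\end{equation}
The vacuum IWM equations are
\begin{gather}
-\Delta\psi=\tfrac18\psi^{-7}|A|^2, \label{eq:ham}\\
\Delta\chi=\tfrac78\psi^{-8}|A|^2\chi, \label{eq:lapse}\\
\partial_jA^{ij}=0,\qquad 2NA=\LL\beta . \label{eq:mom}
\end{gather}

\subsection{Boundary conditions}

At infinity $\psi,\chi\to1$ and $\beta\to0$. As in Ref.~\cite{TU}, $\psi$ and $\alpha$ equal given positive constants $\psi_{\rm B}$ and $\alpha_{\rm B}$ on each sphere, and the shift is a rigid motion there. The constants may differ from sphere to sphere.

Let $\XX$ be a linear space of vector fields on $\partial V$, each agreeing on every $S_k$ with some Euclidean Killing field. We require $\beta|_{\partial V}\in\XX$. Reference \cite{TU} fixes this element of $\XX$. We leave it free and fix the conjugate charges,
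\begin{equation}
\frac1{8\pi}\sum_k\oint_{S_k}A_{ij}\xi^i\nu^j\,dS=q(\xi)\qquad(\xi\in\XX),
\label{eq:charge}
\end{equation}
where $q$ is a given linear functional on $\XX$. If $\XX$ contains all rigid motions, $q$ is the list of the linear and angular momenta of the holes. Section~\ref{sec:example} shows that this change is needed for a convergence theorem without restrictions.

We use the spaces
\begin{equation}
\DD=\{v\in L^6(V):\nabla v\in L^2,\ v|_{\partial V}=0\},\qquad
\BB=\{\eta\in L^6(V;\mathbb R^3):\nabla\eta\in L^2,\ \eta|_{\partial V}\in\XX\}.
\end{equation}
Extending $\eta\in\BB$ into each ball by its Killing field and integrating by parts gives
\begin{equation}
\int_V|\LL\eta|^2=\int_{\mathbb R^3}\left[2|\nabla\eta|^2+\tfrac23(\partial_l\eta^l)^2\right].
\label{eq:korn}
\end{equation}
Thus $\|\LL\eta\|_{L^2}$ is a complete norm on $\BB$, and $q(\eta):=q(\eta|_{\partial V})$ is continuous. For smooth $A\in L^2$, the momentum constraint and Eq.~(\ref{eq:charge}) are together equivalent to
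\begin{equation}
\int_VA\cdot\LL\eta=-16\pi q(\eta)\qquad(\eta\in\BB).
\label{eq:weak}
\end{equation}

Let $\psH$ and $\chH$ be the harmonic functions with the boundary values of $\psi$ and $\chi$. Let $\GG$ be the Green's operator of $-\Delta$ on $V$ with zero boundary values. We call $\psi$ \emph{admissible} if
\begin{equation}
\psi=\psH+\GG\mu,\qquad 0\le\mu\in C^\infty(\overline V)\cap L^1\cap L^\infty .
\end{equation}
For example, $\psH$ is admissible. To an admissible $\psi$ we attach
\begin{equation}
\mu=-\Delta\psi,\qquad U=\mu/\psi,\qquad \sigma=8\psi^7\mu,\qquad E=\frac1{2\pi}\int_V\chH\,\mu\ \ge0 .
\end{equation}
The Hamiltonian constraint reads $\sigma=|A|^2$. By Green's identity, $E$ differs by a constant from
\[
M_{\rm ADM}-\sum_k(\alpha_{\rm B}\psi_{\rm B})|_{S_k}M_k,\qquad M_k=-\frac1{2\pi}\oint_{S_k}\partial_\nu\psi\,dS .
\]
We call $E$ the energy.

\subsection{Iteration procedure}

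Start from any admissible $\psi_0$. Given $\psi_n$, one sweep is as follows.
\begin{itemize}
\item[1)] Solve $(-\Delta+7U_n)\chi_n=0$ with $\chi_n-\chH\in\DD$, and set $N_n=\chi_n\psi_n^{-7}$.
\item[2)] Find $\beta_n\in\BB$ such that $A_{n+1}:=\LL\beta_n/(2N_n)$ satisfies Eq.~(\ref{eq:weak}).
\item[3)] Solve $(-\Delta+7U_n)w_n=\psi_n^{-7}|A_{n+1}|^2$ with $w_n-\psH\in\DD$.
\item[4)] Set $\psi_{n+1}=\psi_n^{7/8}w_n^{1/8}$.
\end{itemize}
At a fixed point $w=\psi$. Step 3 then becomes Eq.~(\ref{eq:ham}), and steps 1 and 2 become Eqs.~(\ref{eq:lapse}) and (\ref{eq:mom}).

Steps 3 and 4 are one Newton step for the Hamiltonian constraint in the variable $u=\psi^8$. The reason for this choice is that $\sigma=-\Delta u+\frac78|\nabla u|^2/u$ is convex in $u$. The potential $U_n$ is taken from the Laplacian of $\psi_n$ and not from $A_n$. This is what makes the energy identity below exact.

\subsection{Inversion of the linear operators}

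Suppose $\psi_n$ is admissible. The three linear problems are symmetric and coercive, so each has a unique solution. By standard elliptic estimates \cite{GT,Gia}, $\chi_n$ is smooth up to the boundary, has bounded gradient and tends to $1$ at infinity. It is positive by the maximum principle, hence bounded below. So $N_n$, $1/N_n$ and $\nabla N_n$ are bounded, and $A_{n+1}$ is smooth and lies in $L^2\cap L^\infty$. The function $w_n$ then has the properties just listed for $\chi_n$.

Put $f=\psi_{n+1}/\psi_n$, so that $w_n=\psi_nf^8$. Differentiation gives
\[
(-\Delta+7U_n)(\psi_nf^8)=-8f^7\Delta(\psi_nf)-56\,\psi_nf^6|\nabla f|^2 .
\]
Multiplying by $\psi_n^7$ and using step 3, we obtain
\begin{equation}
\sigma_{n+1}=|A_{n+1}|^2+56\,\psi_n^8f^6|\nabla f|^2 .
\label{eq:super}
\end{equation}
Since $\nabla f\in L^2\cap L^\infty$, the function $\psi_{n+1}$ is admissible, and the iteration never breaks down. For $n\ge1$, each pair $(\psi_n,A_n)$ satisfies the momentum constraint exactly. It satisfies the Hamiltonian constraint with the nonnegative energy density $\psi_n^{-12}(\sigma_n-|A_n|^2)/16\pi$.

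Steps 1 and 3 can be carried out with a flat Poisson solver such as that of Ref.~\cite{TU}. Testing $-\Delta\psi=U\psi$ with $v^2/\psi$ gives $\int Uv^2\le\int|\nabla v|^2$ for $v\in\DD$. Hence the self-adjoint operator $1+7\GG U$ on $\DD$ has spectrum in $[1,8]$. For these two linear problems, the KEH iteration with relaxation factor $2/9$ therefore contracts by $7/9$. Below, all linear problems are taken to be solved exactly.

\section{Method for numerical computation}
\label{sec:grid}

A grid consists of finite sets of interior nodes $\II$ and boundary nodes $\partial\II$. The latter lie on the excision spheres and on an outer boundary, and $\psi$ and $\chi$ have given positive values there. Each $i\in\II$ has a volume $m_i>0$, and integrals are replaced by sums with these weights. The Laplacian is
\begin{equation}
-m_i(\Delta_hu)_i=\sum_{j\in\II\cup\partial\II}\tau_{ij}(u_i-u_j)+b_iu_i\qquad(i\in\II),
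\end{equation}
with associated form
\begin{equation}
D_h(u,v)=\sum_{\{i,j\}}\tau_{ij}(u_i-u_j)(v_i-v_j)+\sum_{i\in\II}b_iu_iv_i .
\end{equation}
We call the grid \emph{monotone} if the following conditions hold.
\begin{itemize}
\item[(i)] $\tau_{ij}=\tau_{ji}\ge0$. The edges with $\tau_{ij}>0$ make $\II$ connected and join it to $\partial\II$.
\item[(ii)] $D_h$ is positive definite on functions that vanish on $\partial\II$.
\item[(iii)] The shift lies in a finite dimensional space $\BB_h$, on which $q$ is a linear functional. The operator $\LL$ is replaced by an injective linear map $\LL_h$ from $\BB_h$ to symmetric tracefree tensors on $\II$.
\end{itemize}
For Dirichlet data $b_i=0$, and (ii) follows from (i). Finite volume schemes with two-point fluxes on orthogonal or Voronoi grids are of this type. The terms $b_i$ also allow the minimal surface condition $\partial_ru+u/2r=0$, imposed on both $\psi$ and $\chi$. In that case (ii) is a hypothesis to be checked.

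By (i) and (ii), the matrix of $-\Delta_h$ is an irreducible Stieltjes matrix, so its inverse is entrywise positive \cite{OR}. The same is true after adding a nonnegative diagonal. A grid function $\psi$ is admissible if it has the given boundary values and $-\Delta_h\psi\ge0$. The definitions of $\psH,\chH,\mu,U,\sigma,E$ and the four steps carry over unchanged, with $\chi_n,w_n>0$.

\section{Convergence of the iteration}
\label{sec:conv}

\subsection{Decrease of the energy}

\begin{lemma}\label{lem:id}
Let $\psi$ and $\psi'$ be admissible, let $f=\psi'/\psi$, and let $\chi$ and $N$ be obtained from $\psi$ by step 1. Then
\begin{equation}
16\pi(E'-E)=\int_VN(\sigma'-\sigma)-56\int_V\chi\psi f^6|\nabla f|^2 .
\label{eq:id}
\end{equation}
\end{lemma}

\begin{proof}
Write $D(u,v)=\int_V\nabla u\cdot\nabla v$. We have $N\sigma'=8\chi f^7\mu'$ and $N\sigma=8\chi\mu$. The functions $\chi f^7-\chH$, $\chi-\chH$ and $\psi'-\psi$ belong to $\DD$, and $D(\chH,\psi'-\psi)=0$. Hence
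\[
R:=\frac18\int_VN(\sigma'-\sigma)-2\pi(E'-E)
=\int_V(\chi f^7-\chH)\mu'-\int_V(\chi-\chH)\mu
=D(\chi f^7,\psi f)-D(\chi,\psi).
\]
With $g=f^8-1$, both $g\psi$ and $g\chi$ lie in $\DD$. The equations for $\chi$ and $\psi$ give
\[
D(g\psi,\chi)+7D(g\chi,\psi)=-7\int_VgU\chi\psi+7\int_VgU\chi\psi=0 .
\]
Subtracting one eighth of this from $R$ yields
\begin{equation}
R=D(\chi f^7,\psi f)-\tfrac18D(\psi f^8,\chi)-\tfrac78D(\chi f^8,\psi).
\label{eq:R}
\end{equation}
In the integrand, the terms in $\nabla\chi\cdot\nabla\psi$, $\nabla f\cdot\nabla\chi$ and $\nabla f\cdot\nabla\psi$ cancel. What remains is $7\chi\psi f^6|\nabla f|^2$.
\end{proof}

Thus $E$ is concave in $\sigma$, with derivative $N/16\pi$. For $n\ge1$ define the residual density
\begin{equation}
\varrho_n=N_n\left(\sigma_n-|A_n|^2\right)+N_n\left|A_n-\frac{\LL\beta_n}{2N_n}\right|^2 .
\label{eq:res}
\end{equation}
Both terms are nonnegative, by Eq.~(\ref{eq:super}). They vanish identically if and only if $(\psi_n,\chi_n,A_n,\beta_n)$ solves Eqs.~(\ref{eq:ham})--(\ref{eq:mom}).

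\begin{theorem}\label{th:descent}
For arbitrary spheres, boundary constants, charges $q$ and admissible $\psi_0$,
\begin{equation}
E_n-E_{n+1}=\frac1{16\pi}\int_V\varrho_n\qquad(n\ge1).
\label{eq:descent}
\end{equation}
Consequently $\int_V\varrho_n\to0$, and $\min_{1\le m\le n}\int_V\varrho_m\le16\pi E_1/n$. If $\psi_0=\psH$, then $E_1=-\frac12q(\beta_0)$.
\end{theorem}

\begin{proof}
Insert Eq.~(\ref{eq:super}) into Eq.~(\ref{eq:id}). Since $N_n\psi_n^8=\chi_n\psi_n$, the gradient terms cancel, and for $n\ge0$
\begin{equation}
16\pi(E_n-E_{n+1})=\int_VN_n\left(\sigma_n-|A_{n+1}|^2\right).
\label{eq:step}
\end{equation}
For $n\ge1$, both $A_n$ and $A_{n+1}$ satisfy Eq.~(\ref{eq:weak}). Taking $\eta=\beta_n$ gives $\int N_nA_{n+1}\cdot(A_n-A_{n+1})=0$, and so
\[
\int_VN_n|A_{n+1}|^2=\int_VN_n|A_n|^2-\int_VN_n|A_n-A_{n+1}|^2 .
\]
This proves Eq.~(\ref{eq:descent}). Summing it and using $E\ge0$ gives the next two statements. If $\psi_0=\psH$, then $E_0=0$ and $\sigma_0=0$, so Eqs.~(\ref{eq:step}) and (\ref{eq:weak}) give $16\pi E_1=\frac12\int A_1\cdot\LL\beta_0=-8\pi q(\beta_0)$.
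\end{proof}

\subsection{Convergence on a fixed grid}

\begin{theorem}\label{th:grid}
On every monotone grid, for every $q$ and every admissible $\psi_0$, the sequence $(\psi_n,\chi_n,A_n,\beta_n)$ converges. The limit solves the discrete form of Eqs.~(\ref{eq:ham})--(\ref{eq:mom}) and (\ref{eq:weak}), with $\psi,\chi>0$.

The convergence is geometric if the limit is a nondegenerate critical point of the energy. Here the energy is regarded as a function of $A$, subject to Eq.~(\ref{eq:weak}), by setting $\sigma=|A|^2$.
\end{theorem}

\begin{proof}
\emph{Descent.} Let $P(x,y)=7x^8+y^8-8x^7y$. For $x,y>0$ this is nonnegative by the inequality of arithmetic and geometric means, and it is locally $O((x-y)^2)$. With $f=\psi_{n+1}/\psi_n$, expansion of step 3 gives, in place of Eq.~(\ref{eq:super}),
\begin{equation}
\sigma_{n+1,i}=|A_{n+1,i}|^2+\frac{\psi_{n,i}^7}{m_i}\sum_j\tau_{ij}\psi_{n,j}P(f_i,f_j).
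\label{eq:superh}
\end{equation}
So admissibility is preserved.

The derivation of Eq.~(\ref{eq:R}) holds with $D_h$ in place of $D$. In that expression the terms containing $\chi_i\psi_i$ cancel, and the coefficient of $\chi_i\psi_j$ is $\frac18\tau_{ij}P(f_i,f_j)$. Therefore
\begin{equation}
16\pi(E'-E)=\sum_{i\in\II}m_iN_i(\sigma'_i-\sigma_i)-\sum_{i,j\in\II\cup\partial\II}\tau_{ij}\chi_i\psi_jP(f_i,f_j).
\label{eq:idh}
\end{equation}
When Eq.~(\ref{eq:superh}) is inserted, the terms of the double sum with $i\in\II$ cancel. Those with $i\in\partial\II$ only lower the energy. As in Theorem~\ref{th:descent}, we get
\begin{equation}
16\pi(E_n-E_{n+1})\ge\sum_{i\in\II}m_i\varrho_{n,i}\qquad(n\ge1).
\label{eq:descenth}
\end{equation}

\emph{An analytic function.} Each $\sigma\ge0$ comes from exactly one admissible $\psi$. Existence follows from Brouwer's theorem for the map $\psi\mapsto\psH+\frac18\GG(\sigma\psi^{-7})$ on the set $\psH\le\psi\le\psH+\frac18\GG(\sigma\psH^{-7})$. Uniqueness follows from (ii), because $\psi^{-7}$ is decreasing. The Jacobian $-\Delta_h+7U$ is invertible, so $\psi$, $\chi$ and $E$ are real analytic in $\sigma$ near the closed positive orthant. Equation (\ref{eq:idh}) gives $\partial E/\partial\sigma_i=m_iN_i/16\pi$.

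Let $\mathcal T$ be the affine space of solutions of the discrete Eq.~(\ref{eq:weak}). On $\mathcal T\times\mathbb R^{\II}$ define the analytic function
\[
F(A,t)=E\ \text{ evaluated at }\ \sigma_i=|A_i|^2+t_i^2 .
\]
For $n\ge1$ put $t_n=(\sigma_n-|A_n|^2)^{1/2}$ and $z_n=(A_n,t_n)$, so that $F(z_n)=E_n$. The bound $E_n\le E_1$ bounds $\mu_n$, hence $\psi_n$ and $\sigma_n$. Thus the $z_n$ stay in a compact set, and $N_n$ stays between positive constants.

Let $d_n=|A_{n+1}-A_n|+|t_n|$. The differential of $F$ at $z_n$ is
\[
(B,s)\mapsto\frac1{8\pi}\sum_im_iN_{n,i}\,(A_{n,i}\cdot B_i+t_{n,i}s_i).
\]
Since $N_nA_{n+1}=\frac12\LL_h\beta_n$ is orthogonal to every $B$ tangent to $\mathcal T$, we may replace $A_n$ here by $A_n-A_{n+1}$. Together with Eq.~(\ref{eq:descenth}) this gives
\begin{equation}
E_n-E_{n+1}\ge c\,d_n^2,\qquad|\nabla F(z_n)|\le Cd_n,\qquad|z_{n+1}-z_n|\le d_n+d_{n+1},
\label{eq:three}
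\end{equation}
with constants $c,C>0$ independent of $n$.

\emph{Convergence.} Let $E_\infty=\lim E_n$. If $E_n=E_\infty$ for some $n$, then $d_m=0$ for all $m\ge n$, and the sequence is eventually constant. Suppose this does not happen.

The \L ojasiewicz inequality \cite{Loj} states that near any point $z_*$, a real analytic $F$ obeys $|F-F(z_*)|^\vartheta\le C|\nabla F|$ for some $\vartheta\in[\frac12,1)$. Cover the compact set of accumulation points of $(z_n)$, on which $F=E_\infty$, by finitely many such neighborhoods. Then $(E_n-E_\infty)^\vartheta\le Cd_n$ for large $n$, with a single $\vartheta$. By concavity of $x^{1-\vartheta}$,
\[
(E_n-E_\infty)^{1-\vartheta}-(E_{n+1}-E_\infty)^{1-\vartheta}
\ge(1-\vartheta)\frac{E_n-E_{n+1}}{(E_n-E_\infty)^\vartheta}\ge c'd_n .
\]
Hence $\sum d_n<\infty$, and $z_n$ converges to a point $(A,0)$. The fields $\psi_n,\chi_n,\beta_n$ are continuous functions of $z_n$, so they converge too, and the residual of the limit is zero.

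At $(A,0)$ the Hessian of $F$ is block diagonal, with positive $t$ block. If the $A$ block is nonsingular, we may take $\vartheta=\frac12$. Then Eq.~(\ref{eq:three}) gives $E_n-E_{n+1}\ge c''(E_n-E_\infty)$, so $E_n-E_\infty$ and $d_n$ decay geometrically.
\end{proof}

\subsection{Convergence in the continuum}

In the continuum, the energy bounds the integral of $\mu_n$ but not the supremum of $\psi_n$. The next theorem shows that any resulting concentration is confined to a very small set.

\begin{theorem}\label{th:cont}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let the spheres, the boundary constants, $\XX$, $q$ and the admissible guess $\psi_0$ be arbitrary. Every subsequence of the iterates has a further subsequence along which $\psi_n,\chi_n,\beta_n$ converge in $L^2_{\rm loc}(V)$. The limits $\psi,\chi,\beta$ satisfy the following.
\begin{itemize}
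\item[(a)] There is a bounded, relatively closed set $Z\subset V$ of Hausdorff dimension at most $1-\gamma$, outside of which the fields are smooth and $\psi,\chi>0$. With $A=\LL\beta/2N$, they solve Eqs.~(\ref{eq:ham})--(\ref{eq:mom}) on $V\setminus Z$.
\item[(b)] $\psi(x)\to\infty$ as $x$ approaches any point of $Z$. In particular, $Z$ is empty if the $\psi_n$ are locally uniformly bounded.
\item[(c)] The boundary conditions hold in the sense that $\chi-\chH\in\DD$, $\beta\in\BB$, and $\psi=\psH+\GG\mu$ for a finite measure $\mu\ge0$ on $V$. At infinity, $\psi-1$ and $\chi-1$ are $O(1/|x|)$.
\item[(d)] For almost every small $s>0$, the spheres obtained by increasing the radii of the $S_k$ by $s$ do not meet $Z$. Equation (\ref{eq:charge}) holds on these spheres, with $\xi$ extended as a Killing field near each $S_k$.
\end{itemize}
\end{theorem}

Part (d) ensures that the prescribed momenta and spins survive in the limit. In particular $A\not\equiv0$ when $q\ne0$. The proof is in Appendix~\ref{app:proof}.

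\section{An example for binary black hole initial data}
\label{sec:example}

Take two spheres of radius $a$ centered at $(\pm d,0,0)$, with $\psi_{\rm B}\ge1$, $\alpha_{\rm B}\le1$ and $\beta=-\Omega\phi_{\rm C}$ on both, where $\phi_{\rm C}=(-y,x,0)$. The binary computed in Ref.~\cite{TU} has this form, with $a=0.1$, $d=1.4$, $\psi_{\rm B}=3$ and $\alpha_{\rm B}=1$. Let $\XX$ be spanned by $\phi_{\rm C}$, so that $J=q(\phi_{\rm C})$ is the angular momentum. Any solution of that boundary value problem with admissible $\psi$ and $\beta\in\BB$ is a fixed point of our iteration for its own value of $J$.

Step 2 now needs one Dirichlet solve. Let $\hat\beta_n$ satisfy $\partial_j(N_n^{-1}\LL\hat\beta_n)^{ij}=0$ with boundary value $-\phi_{\rm C}$. Then
\begin{equation}
\beta_n=\Omega_n\hat\beta_n,\qquad \Omega_n=\frac J{I_n},\qquad I_n=\frac1{32\pi}\int_V\frac{|\LL\hat\beta_n|^2}{N_n}.
\end{equation}

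Starting from $\psH$, we have $E_1=J^2/2I_0$ and $N_0\le1$. The extended $y$ component of $\hat\beta_0$ is at least $d-a$ on one ball and at most $-(d-a)$ on the other. A ball has capacity $4\pi a$, so the positive and negative parts of this component each have Dirichlet integral at least $4\pi a(d-a)^2$. Equation (\ref{eq:korn}) then gives $I_0\ge\frac12a(d-a)^2$. For every $J$, Theorem~\ref{th:descent} yields
\begin{equation}
\min_{1\le m\le n}\int_V\varrho_m\le\frac{16\pi J^2}{a(d-a)^2\,n}.
\end{equation}

Theorem~\ref{th:grid} would be false, for any iteration, if $\Omega$ were prescribed in place of $J$. Indeed, every positive solution on a monotone grid obeys
\[
\psi\ge\psH,\qquad \chi\le\chH,\qquad m_iU_i\le b_i+\sum_j\tau_{ij}.
\]
Hence $|\LL_h\beta|=2\chi\psi^{-3}(8U)^{1/2}$ is bounded in terms of the grid and the scalar boundary data alone. Since $\LL_h$ is injective, no positive solution exists for large $|\Omega|$. In contrast, one exists for every $J$.

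\section{Discussion}
\label{sec:disc}

For the excision problem of Ref.~\cite{TU}, parametrized by momenta and spins, convergence has been proved with no tuning and no restriction on the size of the data. The energy also provides a test of an implementation, since Eq.~(\ref{eq:descenth}) must hold at every sweep.

The results have the following limits. We have not shown that $Z$ is empty, nor that the continuum limit is smooth up to $\partial V$. Uniqueness is not claimed. Theorem~\ref{th:grid} concerns a fixed grid and says nothing about its refinement. Its sign condition need not hold for spectral schemes or for truncated multipole quadratures. We have not compared running times with existing codes.

As in Ref.~\cite{TU}, Dirichlet data do not by themselves produce horizons, which must be located afterwards. The quasiequilibrium horizon conditions of Ref.~\cite{CP}, fluid sources and nonmaximal slices are not covered.

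\appendix

\section{Local estimates}
\label{app:local}

A smooth quadruple $(\psi,\chi,A,\beta)$ on an open set is called an \emph{approximate solution} if $\psi,\chi>0$, $A$ is TT, and
\begin{equation}
\mu:=-\Delta\psi\ge0,\qquad \Delta\chi=7\chi\mu/\psi,\qquad N|A|^2\le e:=8\chi\mu .
\end{equation}
Its residual is $\varrho=e-N|A|^2+N|A-\LL\beta/2N|^2$. Every iterate with $n\ge1$ is an approximate solution, with residual (\ref{eq:res}).

The function $\omega=(\chi\psi^7)^{1/8}$ is superharmonic. Indeed, the terms containing $\mu$ cancel in its Laplacian, leaving
\begin{equation}
-\Delta\omega=\tfrac7{64}\,\omega\,|\nabla\ln(\chi/\psi)|^2 .
\end{equation}

For $r,\lambda,\kappa>0$, approximate solutions are preserved by
\begin{equation}
(\psi,\chi,A,\beta)\ \mapsto\ \left(\frac\psi\lambda,\ \frac\chi\kappa,\ \frac{rA}{\lambda^4},\ \frac{\lambda^3\beta}\kappa\right)(x+r\,\cdot\,).
\label{eq:scale}
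\end{equation}
This multiplies $\mu$ by $r^2/\lambda$, and $e$ and $\varrho$ by $r^2/\lambda\kappa$.

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\bar u(x,r)$ for the mean of $u$ over $B_r(x)$. An approximate solution on $B_5$ is \emph{normalized} if $\psi$ and $\omega$ have mean $1$ over $B_1$. An approximate solution on $B_{5r}(x)$ is normalized by Eq.~(\ref{eq:scale}) with $\lambda=\bar\psi(x,r)$ and $\kappa=\bar\omega(x,r)^8\lambda^{-7}$. Constants in this appendix are absolute.

\begin{lemma}\label{lem:local}
A normalized approximate solution satisfies $\psi\ge1/27$ and $C^{-1}\psi^{-7}\le\chi\le C$ on $B_1$, and
\begin{equation}
\int_{-1}^1\|\psi\|_{L^{35}(B_1\cap\{x_j=t\})}\,dt\le C\qquad(j=1,2,3).
\label{eq:slice}
\end{equation}
The functions $\psi$ and $\chi$ range over precompact subsets of $L^2(B_1)$.
\end{lemma}

\begin{proof}
For $y\in B_2$ we have $B_1\subset B_3(y)\subset B_5$. The mean value inequality therefore gives $\psi,\omega\ge1/27$ on $B_2$. It also shows that their means over $B_2$ and $B_4$ are at most $1$.

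Since $\chi=\omega^8\psi^{-7}$, we obtain the lower bound for $\chi$ and $\int_{B_2}\chi^{1/8}\le C$. A nonnegative subharmonic function is bounded in the interior by its $L^p$ mean for any $p>0$ (Theorem 9.20 of Ref.~\cite{GT}). Thus $\chi\le C$ on $B_{3/2}$. Testing $\Delta\chi\ge0$ with $\chi$ times a squared cutoff bounds $\chi$ in $H^1(B_1)$.

Testing $\mu=-\Delta\psi$ with a cutoff gives $\int_{B_3}\mu\le C$. So $\psi$ is the Newtonian potential of $\mu|_{B_3}$ plus a harmonic function that is bounded in $L^1(B_3)$, hence on $B_2$. This bounds $\psi$ in $W^{1,4/3}(B_1)$, which embeds compactly in $L^2(B_1)$.

Finally, the $L^{35}$ norm of $|x-y|^{-1}$ over the plane $\{x_j=t\}$ is $C|t-y_j|^{-33/35}$. This is locally integrable in $t$, so Minkowski's inequality gives Eq.~(\ref{eq:slice}).
\end{proof}

\begin{lemma}\label{lem:rev}
An approximate solution defined near $\overline{B_r}$ satisfies
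$\displaystyle\bar\chi(0,r)\int_{B_{r/2}}\mu\le C\int_{B_r}e$.
\end{lemma}

\begin{proof}
Let $\GG_r$ be the Dirichlet Green's operator of $B_r$. The function $h=\chi+\GG_r(7\chi\mu/\psi)$ is harmonic and $h\ge\chi$. By the maximum principle, $\GG_r\mu\le\psi$. The symmetry of $\GG_r$ gives
\[
\int_{B_r}h\mu=\int_{B_r}\chi\mu+7\int_{B_r}\frac{\chi\mu}\psi\,\GG_r\mu\le8\int_{B_r}\chi\mu=\int_{B_r}e .
\]
On $B_{r/2}$, Harnack's inequality gives $Ch\ge h(0)\ge\bar\chi(0,r)$.
\end{proof}

\section{Limits of the extrinsic curvature}
\label{app:limit}

The weights $N_n$ have no uniform lower bound, so the $A_n$ need not be bounded in $L^2$. We get around this with cutoff functions that vary only across planes on which $\psi_n$ is controlled.

\begin{lemma}\label{lem:dc}
Let $O$ be a bounded open set. Let $N_\ell$ and $\psi_\ell$ be smooth and positive on $O$, with
\[
C^{-1}\psi_\ell^{-14}\le N_\ell\le C,\qquad \int\|\psi_\ell\|_{L^{35}(O\cap\{x_j=t\})}\,dt\le C\quad(j=1,2,3).
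\]
Suppose $N_\ell\to N$ almost everywhere, with $\inf N>0$.
\begin{itemize}
\item[(i)] Let $\zeta\in C^\infty(\mathbb R^3)$, with $\nabla\zeta$ compactly supported in $O$. There are Lipschitz functions $\zeta_\ell$, equal to $\zeta$ outside a fixed compact subset of $O$, such that $\zeta_\ell\to\zeta$ uniformly and
$N_\ell^{-1/2}\nabla\zeta_\ell\to N^{-1/2}\nabla\zeta$ in $L^4(O)$.
\item[(ii)] Let $A_\ell$ be smooth TT tensors, and let $\beta_\ell$ be smooth vector fields converging weakly to $\beta$ in $H^1(O)$. Suppose
\[
\int_ON_\ell|A_\ell|^2\le C,\qquad\int_ON_\ell\left|A_\ell-\frac{\LL\beta_\ell}{2N_\ell}\right|^2\to0 .
\]
Then $A=\LL\beta/2N$ is divergence free, and $N_\ell^{1/2}A_\ell\to N^{1/2}A$ in $L^2_{\rm loc}(O)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a small $\delta>0$. Let $T_{\ell j}$ be the set of $t$ for which the slice norm exceeds $C/\delta$. It has length at most $\delta$. Define
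\[
\Phi_\ell(x)_j=x_j-\left|T_{\ell j}\cap(-\infty,x_j)\right|,\qquad\zeta_\ell=\zeta\circ\Phi_\ell .
\]
Since $|\Phi_\ell(x)-x|\le2\delta$, we have $\zeta_\ell-\zeta=O(\delta)$. Also $\zeta_\ell=\zeta$ at distance more than $2\delta$ from the support of $\nabla\zeta$.

Almost everywhere, $\partial_j\zeta_\ell$ is zero if $x_j\in T_{\ell j}$, and equals $(\partial_j\zeta)\circ\Phi_\ell$ otherwise. Thus $\|\nabla\zeta_\ell-\nabla\zeta\|_{L^4}=O(\delta^{1/4})$, uniformly in $\ell$. On $O\cap\{x_j\notin T_{\ell j}\}$, the functions $N_\ell^{-1/2}\le C\psi_\ell^7$ are bounded in $L^5$ by a constant depending on $\delta$. Vitali's convergence theorem gives
\[
(N_\ell^{-1/2}-N^{-1/2})\,\partial_j\zeta_\ell\to0\quad\text{in }L^4 .
\]
Letting $\delta=\delta_\ell$ tend to zero slowly enough proves (i).

(ii) The tensors $Y_\ell=N_\ell^{1/2}A_\ell$ are bounded in $L^2$. The hypotheses give
\[
2N_\ell^{1/2}Y_\ell-\LL\beta_\ell\to0\ \text{ in }L^2,\qquad \tfrac12A_\ell\cdot\LL\beta_\ell-|Y_\ell|^2\to0\ \text{ in }L^1 .
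\]
The first relation shows that $Y_\ell\rightharpoonup Y=N^{1/2}A$.

Take $\zeta\in C_c^\infty(O)$ and $\zeta_\ell$ from (i). Let $X_\ell$ be smooth vector fields with $X_\ell\to X$ in $L^4_{\rm loc}$. Because $A_\ell$ is TT,
\[
\frac12\int\zeta_\ell\,A_\ell\cdot\LL X_\ell=-\int Y_\ell\left(X_\ell,N_\ell^{-1/2}\nabla\zeta_\ell\right)\ \longrightarrow\ -\int A(X,\nabla\zeta).
\]
Taking $X_\ell$ to be a fixed constant vector shows that $A$ is divergence free. Taking $X_\ell=\beta_\ell$, which is allowed by Rellich's theorem, gives
\[
\lim\int\zeta|Y_\ell|^2=-\int A(\beta,\nabla\zeta)=\frac12\int\zeta\,A\cdot\LL\beta=\int\zeta|Y|^2 .
\]
The middle equality holds because $A\in L^2$ is divergence free and $\zeta\beta\in H^1_0$. Weak convergence together with convergence of these weighted norms gives strong local convergence.
\end{proof}

\section{Regularity of the limit}
\label{app:proof}

\subsection{A decay estimate}

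\begin{lemma}\label{lem:decay}
There are absolute constants $\theta\in(0,\frac1{16})$ and $\epsilon\in(0,1)$ with the following property. If $0<\delta\le\epsilon$ and a normalized approximate solution satisfies
\[
\int_{B_1}\mu\le\delta,\qquad\int_{B_1}\varrho\le\epsilon\delta,
\]
then $\int_{B_{2\theta}}\mu\le\theta^{5/2}\delta$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac1{16})$ and suppose no $\epsilon$ works. Then there are counterexamples with $\delta_\ell\le\epsilon_\ell\to0$. All constants below are absolute.

By Lemma~\ref{lem:local}, along a subsequence $\psi_\ell\to\psi$ and $\chi_\ell\to\chi$ in $L^2(B_1)$ and almost everywhere. The same lemma gives $0\le\Delta\chi_\ell\le C\mu_\ell$ and $e_\ell\le C\mu_\ell$ on $B_1$. Hence $\psi$ and $\chi$ are harmonic. Since $\psi(0)=1$, Harnack's inequality and Lemma~\ref{lem:local} place both between $1/C$ and $C$ on $B_{3/4}$. So $N$, $1/N$ and their derivatives have absolute bounds on $B_{1/2}$.

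Put $A'_\ell=\delta_\ell^{-1/2}A_\ell$ and $\beta'_\ell=\delta_\ell^{-1/2}\beta_\ell$. The inequalities $N|A|^2\le e$ and $|\LL\beta|^2\le8N(e+\varrho)$ give
\[
\int_{B_1}N_\ell|A'_\ell|^2+\int_{B_1}|\LL\beta'_\ell|^2\le C .
\]
The conformal Korn inequality on a ball in $\mathbb R^3$ states that $\inf_\xi\|\eta-\xi\|_{H^1}\le C\|\LL\eta\|_{L^2}$, where $\xi$ runs over conformal Killing fields \cite{Korn}. After subtracting such fields and passing to a subsequence, $\beta'_\ell\rightharpoonup\beta$ in $H^1(B_{1/2})$, with $\|\beta\|_{H^1}\le C$.

Lemma~\ref{lem:dc}(ii) applies on $B_{1/2}$ and shows that $\partial_j(N^{-1}\LL\beta)^{ij}=0$. This system is strongly elliptic with smooth coefficients, so $|\LL\beta|\le C$ on $B_{1/4}$ \cite{Gia}. The strong convergence in Lemma~\ref{lem:dc}, together with $0\le e_\ell-N_\ell|A_\ell|^2\le\varrho_\ell$, now gives
\[
\limsup_\ell\ \delta_\ell^{-1}\int_{B_{4\theta}}e_\ell\le C\theta^3 .
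\]
Since $\bar\chi_\ell(0,4\theta)\to\chi(0)\ge1/C$, Lemma~\ref{lem:rev} yields
\[
\limsup_\ell\ \delta_\ell^{-1}\int_{B_{2\theta}}\mu_\ell\le C_*\theta^3
\]
with an absolute $C_*$. This is a contradiction if $\theta$ was chosen with $C_*\theta^{1/2}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cont}}

From now on, constants may depend on the data and on $\psi_0$, but not on $n$.

\emph{Step 1: bounds and limits.} Theorem~\ref{th:descent} and $\inf\chH>0$ give $\int_V\mu_n\le C$ and $\int_V\varrho_n\to0$. The maximum principle gives
\[
\psi_n\ge\psH\ge c,\qquad \chi_n\le\chH\le C,\qquad \omega_n\ge c .
\]
Therefore $c\psi_n^{-14}\le N_n\le C$, $0\le\Delta\chi_n\le C\mu_n$ and $\int_Ve_n\le C$. It follows that
\[
\int_V|\nabla(\chi_n-\chH)|^2=\int_V(\chH-\chi_n)\Delta\chi_n\le C,\qquad
\int_V|\LL\beta_n|^2\le C\int_V(e_n+\varrho_n)\le C .
\]

The function $\psi_n-\psH$ is dominated by the Newtonian potential of $\mu_n$, and $c\le\omega_n\le C\psi_n$. So for each fixed ball with $\overline{B_{5r}(x)}\subset V$, the normalizing constants $\lambda$ and $\kappa$ stay between positive constants. Lemma~\ref{lem:local} then provides the slice bound and $L^2$ precompactness on compact subsets of $V$.

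Pass to a subsequence along which $\mu_n$ converges vaguely on $V$ to a finite measure $\mu$, and $\psi_n,\chi_n,\beta_n$ converge in $L^2_{\rm loc}$ and almost everywhere. We may also assume that $\chi_n-\chH$ and $\beta_n$ converge weakly in $\DD$ and $\BB$. For $\zeta\in C_c^\infty(V)$, the function $\GG\zeta$ is continuous and vanishes on $\partial V$ and at infinity. Hence $\psi=\psH+\GG\mu$, and we use this lower semicontinuous representative. This proves the first sentence of (c). The limits also satisfy
\begin{equation}
\chi\psi^7\ge c,\qquad0\le\Delta\chi\le C\mu,\qquad0\le\chH-\chi\le C\,\GG\mu .
\label{eq:limbounds}
\end{equation}

\emph{Step 2: regular points.} Define
\[
\Theta(x,r)=\frac{\mu(\overline{B_r(x)})}{r\,\bar\psi(x,r)} .
\]
Call $x$ regular if $\Theta(x,r)<\epsilon$ for some $r$ with $\overline{B_{5r}(x)}\subset V$. Let $Z$ be the set of the remaining points of $V$.

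For such $x$ and $r$, choose $\delta$ with $\Theta(x,r)<\delta<\epsilon$. For large $n$, the $n$th iterate, normalized on $B_{5r}(x)$, satisfies the hypotheses of Lemma~\ref{lem:decay}. Thus
\[
\int_{B_{2\theta r}(x)}\mu_n\le\theta^{5/2}\delta\,r\,\bar\psi_n(x,r).
\]
Letting $n\to\infty$ and then $\delta\downarrow\Theta(x,r)$, we find $\mu(\overline{B_{\theta r}(x)})\le\theta^{5/2}\mu(\overline{B_r(x)})$. Since $\psi$ is superharmonic, $\bar\psi(x,\theta r)\ge\bar\psi(x,r)$. So $\Theta(x,\theta r)<\epsilon$, and the argument can be repeated. The result is
\begin{equation}
\mu(B_s(x))\le C\,(s/r)^{5/2}\,\mu(\overline{B_r(x)})\qquad(0<s\le r).
\label{eq:morrey}
\end{equation}

The function $\Theta(\cdot,r)$ is upper semicontinuous, so the same $r$ works for all nearby centers. Hence the regular set is open, and Eq.~(\ref{eq:morrey}) holds locally uniformly on it. The Newtonian potential of a measure with this growth is $C^{1,1/4}$. By Eq.~(\ref{eq:limbounds}), both $\psi$ and $\chi$ are $C^{1,1/4}$ and positive on $V\setminus Z$.

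For large $|x|$, the choice $r=|x|/10$ gives $\Theta\le C/|x|$, so $Z$ is bounded. With this $r$, Eq.~(\ref{eq:morrey}) gives $\GG\mu(x)\le C/|x|$. Together with Eq.~(\ref{eq:limbounds}), this completes (c).

\emph{Step 3: the equations.} Lemma~\ref{lem:dc} applies on every open set with compact closure in $V\setminus Z$. It gives Eq.~(\ref{eq:mom}) and $e_n\to N|A|^2$ in $L^1_{\rm loc}(V\setminus Z)$. The functions $1/\psi_n$ are bounded and converge almost everywhere. Passing to the limit in $\Delta\chi_n=\frac78e_n/\psi_n$ therefore gives Eq.~(\ref{eq:lapse}).

The iterates also obey
\[
\nabla\cdot(2\psi_n\nabla\chi_n)-\Delta(\chi_n\psi_n)=\psi_n\Delta\chi_n-\chi_n\Delta\psi_n=e_n .
\]
The left side converges in distributions, because $\psi_n$ and $\chi_n$ converge strongly and $\nabla\chi_n$ weakly in $L^2_{\rm loc}$. The limits are $C^1$ and their Laplacians are measures, so the product rule applies and gives $\psi\Delta\chi+\chi\mu=N|A|^2$. With Eq.~(\ref{eq:lapse}), this is Eq.~(\ref{eq:ham}).

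Since $N\in C^{1,1/4}$, Schauder estimates give $\beta\in C^{2,1/4}$, and then $\psi,\chi\in C^{3,1/4}$. Repeating this shows that all fields are smooth on $V\setminus Z$.

\emph{Step 4: the size of $Z$.} The mean of $|z-y|^{-1}$ over $z\in B_r(x)$ is nonincreasing in $r$. For $|y-x|\le r$ it is at least $1/r$, while the mean over $B_{2r}(x)$ is at most $3/(4r)$. If $x\in Z$, it follows that for all small $r$
\[
\bar\psi(x,r)-\bar\psi(x,2r)\ge\frac{\mu(\overline{B_r(x)})}{16\pi r}\ge\frac\epsilon{16\pi}\,\bar\psi(x,r).
\]
Define $\gamma$ by $2^{-\gamma}=1-\epsilon/16\pi$. Iteration gives $\bar\psi(x,r)\ge c(x)r^{-\gamma}$ for small $r$, with $c(x)>0$. Thus $\psi(x)=\infty$, and (b) follows from lower semicontinuity.

Since $\Theta(x,r)\ge\epsilon$, we also have $\mu(\overline{B_r(x)})\ge\epsilon\,c(x)\,r^{1-\gamma}$ for small $r$. The measure $\mu$ is finite. By the Vitali covering lemma, $Z$ is a countable union of sets of finite $(1-\gamma)$-dimensional Hausdorff measure. This completes (a).

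\emph{Step 5: the charges.} The distance from the center of $S_k$ is a Lipschitz function, so it maps $Z$ to a set of length zero. Almost every concentric sphere $S'_k$ near $S_k$ therefore misses $Z$. As $Z$ is relatively closed, so does a closed shell around $S'_k$.

Take a smooth $\zeta$ equal to $1$ on the inner side of this shell and $0$ on the outer side, with $\nabla\zeta$ supported in its interior. Let $\zeta_n$ be given by Lemma~\ref{lem:dc}(i). For any Killing field $\xi$, the divergence theorem and the two parts of that lemma give
\[
\oint_{S_k}A_n(\xi,\nu)=-\int A_n(\xi,\nabla\zeta_n)\ \longrightarrow\ -\int A(\xi,\nabla\zeta)=\oint_{S'_k}A(\xi,\nu).
\]
Every $A_n$ satisfies Eq.~(\ref{eq:charge}), so summing over $k$ proves (d). \hfill$\square$

\end{document}
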